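\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cc}{\mathfrak{c}}

\title{Designs for Connected Groups and for Homogeneous Spaces that are Not Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every invariant design problem on a connected topological group has an equal-weight design, whether or not the group contains any paths. For abelian groups and $M$ test functions, the worst-case size is exactly $2^{M/2}$, in contrast with Kane's bound of $M^2$ for path-connected spaces. We also show that a path-connected homogeneous design problem need not come from a compact Lie group, and we give a substitute for that reduction.
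\end{abstract}

\section{Introduction}

Let $(X,\mu)$ be a probability space and $W$ a finite dimensional space of functions on $X$. A \emph{design}, or averaging set, is a list of points $p_1,\ldots,p_N\in X$ with
\begin{equation}\label{designEq}
\frac1N\sum_{i=1}^N f(p_i)=\int_X f\,d\mu\qquad\text{for all } f\in W.
\end{equation}
Seymour and Zaslavsky \cite{SZ} proved that designs of all large sizes exist when $X$ is path-connected, $\mu$ has full support and the functions are continuous. Kane \cite{Kane} made this quantitative. If $M$ is the dimension of $W$ modulo constants, he obtained designs of every size $N>(M-1)(K+1)$, where $K$ measures how one-sided the functions can be. For path-connected homogeneous spaces with $M>1$ he deduced that some design has size at most $M(M-1)$. He conjectured that $O(M)$ points suffice in that case, and proposed a reduction of the conjecture to compact Lie groups.

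Designs of linear size are known for several important function spaces. Bondarenko, Radchenko and Viazovska \cite{BRV} obtained them for the spherical designs of \cite{DGS} in each fixed dimension. Their theorem was extended to algebraic manifolds in \cite{EMO} and to Riemannian manifolds in \cite{GG}. All of these arguments move points along paths.

We do not settle Kane's conjecture, and we do not improve the known bounds on manifolds. Our results concern a narrower question: what the topological hypotheses in his theorem and conjecture actually provide.

For groups, paths turn out to be unnecessary for the existence of designs but necessary for polynomial bounds. Every connected group has designs of all large sizes, including one of size at most $2^{2^M-1}$. A connected abelian group has one of size $2^{M/2}$, and for each even $M$ this is the exact minimum for some connected subgroup of a torus. These examples have $K=1$, so Kane's bound would be linear in $M$ if they were path-connected. Without any symmetry, a connected space may have no design at all.

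We then turn to path-connected homogeneous spaces. The reduction in \cite[Section 5.2]{Kane} takes the symmetry group to be compact because it lies in an orthogonal group. We show that this can fail: a group of isometries can act transitively on a path-connected, dense, proper subset of $S^2$. This does not affect Kane's bounds for path-connected spaces, but it shows that his conjecture covers more than Lie groups. We prove that the additional spaces can be handled if the Lie group case is known in a stable form.

Section \ref{BasicSec} fixes notation and records two Lemmas used in our constructions. Section \ref{GroupSec} contains the upper bounds for connected groups, and Section \ref{TightSec} the lower bounds. Section \ref{WildSec} constructs the subset of $S^2$. Section \ref{LieSec} gives the reduction to Lie groups.

\section{Basic Concepts}\label{BasicSec}

We use the terminology of \cite{Kane}.

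\begin{defn}
A \emph{topological design problem} $(X,\mu,W)$ consists of a topological space $X$, a Borel probability measure $\mu$, and a finite dimensional space $W$ of bounded continuous real functions. A \emph{design} of size $N\geq 1$ is a list of $N$ points, with repetitions allowed, satisfying Equation \ref{designEq}.

A \emph{symmetry} is a homeomorphism of $X$ preserving $\mu$ and $W$. The problem is \emph{homogeneous} if its symmetries act transitively. We call it a \emph{group design problem} if $X$ is a topological group and all left translations are symmetries.
\end{defn}

Let $V$ be the space of functions in $W+\langle 1\rangle$ with integral zero, and let $M=\dim V$. We always assume $M>0$. Define $E:X\to V^*$ by $E(p)(f)=f(p)$. Then $E(X)$ spans $V^*$, and $p_1,\ldots,p_N$ is a design exactly when $\sum_i E(p_i)=0$. Kane's parameter is
$$K=\sup_{f\in V\setminus\{0\}}\frac{\sup f}{|\inf f|}.$$

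Symmetries preserve the supremum norm on $V$, so they act through a subgroup of $GL(V)$ with compact closure. We fix inner products on $V$ and $V^*$ for which they act orthogonally.

Our examples are built by transfinite induction, in the manner of Jones's connected graph of a discontinuous additive function \cite{Jones}. They use the axiom of choice but not the continuum hypothesis. We write $\cc$ for the cardinality of $\R$. A compact metric space has at most $\cc$ closed subsets, and each of its uncountable Borel subsets has cardinality $\cc$.

\begin{lem}\label{MeasureLem}
Let $\nu$ be a Borel probability measure on a compact metric space $Y$. Suppose that $X\subset Y$ meets every closed set of positive measure. Then $\mu(X\cap B)=\nu(B)$ defines a Borel probability measure on $X$, and $\int_X f\,d\mu=\int_Y f\,d\nu$ for continuous $f$ on $Y$. A homeomorphism of $Y$ preserving $\nu$ and $X$ also preserves $\mu$.
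\end{lem}
\begin{proof}
By inner regularity, every Borel set disjoint from $X$ is null. Hence $\mu$ is well defined and countably additive. Its image under the inclusion of $X$ is $\nu$, and the remaining claims follow.
\end{proof}

\begin{defn}
A \emph{separator} of a space $Y$ is a set $Y\setminus(U_1\cup U_2)$, where $U_1$ and $U_2$ are disjoint non-empty open sets.
\end{defn}

\begin{lem}\label{SepLem}
A subset $X$ of a metric space $Y$ that meets every separator of $Y$ is connected.
\end{lem}
\begin{proof}
Suppose that $X$ is the disjoint union of non-empty relatively closed sets $X_1$ and $X_2$. Let $U_1$ be the set of points strictly closer to $X_1$ than to $X_2$, and define $U_2$ symmetrically. These sets are open and disjoint, and $X_i\subset U_i$. So $X$ misses a separator.
\end{proof}

\section{The Bound for Connected Groups}\label{GroupSec}

The goal of this Section is the following existence result.

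\begin{thm}\label{GroupThm}
Let $(X,\mu,W)$ be a group design problem with $X$ connected. There is a design of size at most $2^{2^M-1}$, and there are designs of all sufficiently large sizes. If $X$ is abelian, then $M$ is even and there is a design of size $2^{M/2}$.
\end{thm}

Connectedness lets us solve only one real equation at a time. We use the group law to keep the equations that have already been solved.

Let $\rho:X\to O(V^*)$ be the representation given by $\rho(g)E(x)=E(gx)$. It is continuous because $E(X)$ spans $V^*$. A translation invariant function in $V$ is constant and hence zero. Since $\rho$ is orthogonal, it has no non-zero invariant vector either.

Call an operator an \emph{$N$-sum} if it equals $\rho(g_1)+\cdots+\rho(g_N)$ for some $g_i\in X$. The transpose of an $N$-sum is an $N$-sum, and the product of an $N$-sum and an $N'$-sum is an $NN'$-sum. If zero is an $N$-sum, then applying it to $E(1)$ gives a design of size $N$. We will reach zero by lowering the rank.

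\begin{lem}\label{RankLem}
Let $A\neq 0$ be an $N$-sum. There is a $2N^2$-sum of smaller rank than $A$. For some odd $\ell$ there is also an $\ell N^2$-sum of smaller rank than $A$.
\end{lem}
\begin{proof}
Let $S(g)=\rho(g)+\rho(g^{-1})$, a symmetric operator. Let $\lambda(g)$ be the minimum of $\langle S(g)y,y\rangle$ over unit vectors $y$ in the image of $A$. Then $\lambda$ is continuous and $\lambda(1)=2$.

Fix such a vector $y$. As there are no invariant vectors, $\langle hy,y\rangle$ has Haar average zero on the compact group $\overline{\rho(X)}$. It is positive at the identity, so it is negative on a non-empty open set. Therefore $\lambda(g_0)<0$ for some $g_0\in X$. Since $X$ is connected, $\lambda$ takes every value in $[\lambda(g_0),2]$.

Choose $g$ with $\lambda(g)=0$. Then $A^TS(g)A$ is positive semidefinite, and its quadratic form vanishes at some $x$ with $Ax\neq 0$. Its kernel therefore contains both $x$ and $\ker A$. This is the required $2N^2$-sum.

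For the second claim, take a positive integer $k$ with $-1/k\geq\lambda(g_0)$ and choose $g$ with $\lambda(g)=-1/k$. The same argument applies to $A^T(I+kS(g))A$, which is a $(2k+1)N^2$-sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GroupThm}]
Begin with the $1$-sum $I$ and apply the first part of Lemma \ref{RankLem} repeatedly. After $j$ steps we have a $2^{2^j-1}$-sum, and we reach zero after at most $M$ steps. This gives a design whose size is a power of two and is at most $2^{2^M-1}$. Using the second part of the Lemma instead gives a design of odd size. These two sizes are coprime and unions of designs are designs, so all large sizes occur.

Now let $X$ be abelian. Then $V^*$ is a sum of invariant lines and of planes on which $X$ acts by rotations. A connected group acts trivially on an invariant line, so there are no lines. Thus $M=2n$, and $\rho$ is described by non-trivial characters $\chi_1,\ldots,\chi_n$. The image of $\chi_j$ is a non-trivial connected subgroup of the circle, so it is the whole circle. Choose $g_j$ with $\chi_j(g_j)=-1$. The $2^n$-sum $\prod_{j=1}^n(I+\rho(g_j))$ vanishes on every plane.
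\end{proof}

\section{Tightness of the Abelian Bound}\label{TightSec}

The last construction doubles the number of points for each character. We now show that this cannot be avoided. Let $\T^n$ be the group of $z=(z_1,\ldots,z_n)\in\C^n$ with all $|z_j|=1$.

\begin{thm}\label{TightThm}
For every $n\geq 1$ there is a group design problem on a connected subgroup of $\T^n$, with $M=2n$ and $K=1$, whose smallest design has size exactly $2^n$.
\end{thm}

We build the subgroup one generator at a time. To make it connected we may have to give up control of one coordinate of each generator, but never of two. The following property survives such a step.

\begin{defn}
A finite list in $\T^n$ is \emph{balanced in coordinate $j$} if its $j$-th coordinates sum to zero. A subgroup $\Gamma\subset\T^n$ is \emph{rigid} if, for every $J\subset\{1,\ldots,n\}$, each non-empty list in $\Gamma$ that is balanced in all coordinates of $J$ has at least $2^{|J|}$ entries.
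\end{defn}

The trivial group is rigid, and so is an increasing union of rigid groups. Let $F(\Gamma)\subset\C$ be the algebraic closure of the field generated by all coordinates of elements of $\Gamma$. If $|\Gamma|<\cc$, then $|F(\Gamma)|<\cc$.

\begin{lem}\label{RigidLem}
If $\Gamma$ is rigid and at most one coordinate of $g\in\T^n$ lies in $F(\Gamma)$, then the group generated by $\Gamma$ and $g$ is rigid.
\end{lem}
\begin{proof}
Let $D$ be a non-empty list in the larger group, balanced in the coordinates of $J$. Write each entry as $g^k\gamma$ with $k\in\Z$ and $\gamma\in\Gamma$. This splits $D$ into lists $g^kD_k$, with each $D_k$ in $\Gamma$. Let $c_{k,j}\in F(\Gamma)$ be the sum of the $j$-th coordinates of $D_k$. Then
\begin{equation}\label{LaurentEq}
\sum_k c_{k,j}\,g_j^k=0\qquad(j\in J).
\end{equation}

If only one $D_k$ is non-empty, it is balanced in all coordinates of $J$, and we are done. Otherwise at least two are non-empty. For all but at most one $j\in J$, the number $g_j$ is transcendental over $F(\Gamma)$. For these $j$, Equation \ref{LaurentEq} forces every $c_{k,j}$ to vanish. Each non-empty $D_k$ therefore has at least $2^{|J|-1}$ entries, and $D$ has at least $2^{|J|}$.
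\end{proof}

\begin{lem}\label{ChoiceLem}
Let $F\subset\C$ with $|F|<\cc$. Let $C\subset\T^n$ be either a separator or a closed set of positive Haar measure. Then $C$ contains a point with at most one coordinate in $F$.
\end{lem}
\begin{proof}
Suppose that $C$ is the complement of $U_1\cup U_2$. Points with no coordinate in $F$ are dense, so we may choose such points $a\in U_1$ and $b\in U_2$. Travel from $a$ to $b$ by moving the first coordinate from $a_1$ to $b_1$, then the second from $a_2$ to $b_2$, and so on. At every moment, only the moving coordinate can lie in $F$. The path is connected, so it meets $C$.

Suppose instead that $C$ is closed and has positive measure. By Fubini's Theorem, the values of $z_1$ over which the slice of $C$ has positive measure form a Borel set of positive measure. That set has cardinality $\cc$, so it contains a value outside $F$. Repeating this inside the slice gives a point of $C$ with no coordinate in $F$.
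\end{proof}

\begin{proof}[Proof of Theorem \ref{TightThm}]
List the separators of $\T^n$ and its closed sets of positive measure as $C_\alpha$, for $\alpha<\cc$. We choose $g_\alpha\in C_\alpha$ by transfinite induction. At stage $\alpha$, the group $\Gamma_\alpha$ generated by the earlier choices is rigid and has cardinality less than $\cc$. Lemma \ref{ChoiceLem} supplies $g_\alpha\in C_\alpha$ with at most one coordinate in $F(\Gamma_\alpha)$. By Lemma \ref{RigidLem}, adjoining it keeps the group rigid.

Let $X$ be the group generated by all the $g_\alpha$. It is rigid, and it is connected by Lemma \ref{SepLem}. By Lemma \ref{MeasureLem}, Haar measure induces a translation invariant probability measure $\mu$ on $X$.

Let $W$ be spanned by the real and imaginary parts of the $n$ coordinates. Since $X$ is dense, $V=W$ has dimension $2n$. The map $z\mapsto -z$ of $\T^n$ negates every function in $V$, so density also gives $K=1$.

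A design is a list balanced in all $n$ coordinates, so it has at least $2^n$ entries. Theorem \ref{GroupThm} provides one with exactly that many.
\end{proof}

A simpler induction shows that connectedness alone does not guarantee any design.

\begin{prop}\label{NoneProp}
There is a connected topological design problem with $M=2$, $K=1$ and a measure of full support that has no design.
\end{prop}
\begin{proof}
Let $Y$ be the closed unit disk with normalized area measure. Two interior points can be joined by $\cc$ paths that are disjoint apart from their endpoints, so every separator has cardinality $\cc$. The same is true of every closed set of positive measure. List all of these sets as before, and choose from each a point outside the $\Q$-span of the earlier choices.

The resulting set $X$ is connected, dense and linearly independent over $\Q$. Give it the measure of Lemma \ref{MeasureLem}, and let $W$ be the linear functions. A design would be a non-empty list in $X$ with sum zero, contradicting independence.
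\end{proof}

\section{Homogeneous Subsets of the Sphere}\label{WildSec}

By Yamabe's Theorem \cite{Yamabe}, a path-connected subgroup of a Lie group is an immersed Lie subgroup. A path-connected \emph{orbit} can be much worse, since the group that acts on it need not be path-connected.

\begin{thm}\label{WildThm}
There is a subgroup of $O(3)$ with an orbit $X\neq S^2$ that is path-connected and meets every closed subset of $S^2$ of positive area.
\end{thm}

Give this orbit the measure of Lemma \ref{MeasureLem}, and let $W$ be the linear functions. Since $X$ is dense and proper, we obtain the following.

\begin{cor}
There is a path-connected homogeneous design problem for which $E(X)$ is not compact. In particular, $E(X)$ is not an orbit of a compact group.
\end{cor}

The plan is to force an arc into the orbit one point at a time, while keeping one fixed point out. The rotations taking a point $p$ to a point $q$ form a circle, and we will choose a generic member of it. The leading-term argument below goes back to Hausdorff's construction of free groups of rotations; see \cite{TW}.

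Let $A\subset S^2$ be the image of $\{(x,e^x):0\leq x\leq 1\}$ under inverse stereographic projection. For a non-zero polynomial $P$, the function $P(x,e^x)$ has finitely many zeros in $[0,1]$. Hence $A$ meets every semialgebraic set of dimension at most one in finitely many points. Fix $p\in A$ and $z\notin\pm A$, where $\pm A$ means $A\cup(-A)$.

\begin{defn}
A subgroup $\Gamma\subset SO(3)$ is \emph{admissible} if it is torsion-free, no element other than the identity fixes a point of $A$, and $\Gamma z$ is disjoint from $\pm A$.
\end{defn}

Let $R_\theta$ be the rotation about $p$ through the angle $\theta\in\R/2\pi\Z$.

\begin{lem}\label{MoveLem}
Let $m\geq1$ and $\epsilon_1,\ldots,\epsilon_m\in\{\pm1\}$. Let $c_1,\ldots,c_{m-1}$ be rotations with $c_ip\neq\pm p$, and let $y\neq\pm p$ be a point of $S^2$. Then
$$R_\theta^{\epsilon_1}c_1R_\theta^{\epsilon_2}\cdots c_{m-1}R_\theta^{\epsilon_m}y$$
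is not a constant function of $\theta$.
\end{lem}
\begin{proof}
Identify $S^2$ with the set of lines in $\C^2$, so that rotations are represented by elements of $SU(2)$ and $\pm p$ are the coordinate axes. Let $P_1$ and $P_{-1}$ be the projections onto these axes. Then $R_\theta^\epsilon$ is represented by $uP_\epsilon+u^{-1}P_{-\epsilon}$, where $u=e^{i\theta/2}$. Our hypotheses say that all entries of the matrices $c_i$, and of a vector representing $y$, are non-zero.

The product is a vector-valued Laurent polynomial in $u$. Its coefficient of $u^m$ is $P_{\epsilon_1}c_1\cdots c_{m-1}P_{\epsilon_m}y$, a non-zero vector on one axis. Its coefficient of $u^{-m}$ is a non-zero vector on the other axis. Its values therefore cannot all lie on one line.
\end{proof}

\begin{prop}\label{ExtendProp}
Let $\Gamma$ be admissible with $|\Gamma|<\cc$. Suppose that $q\in S^2$ lies outside $\pm\Gamma p$ and $\pm\Gamma z$, and has trivial stabilizer in $\Gamma$. Then there is a rotation $g$ with $gp=q$ such that $\Gamma$ and $g$ generate an admissible group.
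\end{prop}
\begin{proof}
Fix a rotation $k$ with $kp=q$, and put $g=kR_\theta$. Consider a reduced word
$$w=\gamma_0g^{\epsilon_1}\gamma_1\cdots g^{\epsilon_m}\gamma_m,\qquad m\geq1,$$
where $\gamma_i\in\Gamma$, $\epsilon_i=\pm1$, and $\gamma_i\neq1$ whenever $\epsilon_i\neq\epsilon_{i+1}$. Substituting for $g$ gives
$$w(\theta)=c_0R_\theta^{\epsilon_1}c_1\cdots R_\theta^{\epsilon_m}c_m .$$
For $0<i<m$, the rotation $c_i$ is $\gamma_ik$ or $k^{-1}\gamma_i$ if $\epsilon_i=\epsilon_{i+1}$. In that case $c_ip\neq\pm p$ because $q\notin\pm\Gamma p$. Otherwise $c_i$ is $\gamma_i$ or $k^{-1}\gamma_ik$ with $\gamma_i\neq1$. Then $c_ip=\pm p$ would make $\gamma_i^2\neq1$ fix $p$ or $q$, which is impossible. So the interior factors satisfy the hypothesis of Lemma \ref{MoveLem}.

We first claim that $w(\theta)z\in\pm A$ for only finitely many $\theta$. The rotation $c_m$ is $\gamma_m$ or $k^{-1}\gamma_m$, and $\Gamma z$ contains neither $\pm p$ nor $\pm q$. Hence $c_mz\neq\pm p$, and $w(\theta)z$ is non-constant by Lemma \ref{MoveLem}. Its coordinates are trigonometric polynomials. So it takes each value finitely often, and its image is a semialgebraic curve, which meets $\pm A$ in a finite set. This proves the claim.

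Next we claim that no point $a\in S^2$ is fixed by $w(\theta)$ for all $\theta$. If $c_ma\neq\pm p$, this follows from Lemma \ref{MoveLem}. If $c_ma=\pm p$ and $m\geq2$, then $R_\theta$ fixes $c_ma$, and we apply the Lemma to the first $m-1$ rotations with $y=c_{m-1}c_ma$. If $m=1$ and $c_1a=\pm p$, then $w(\theta)a=a$ gives $c_1c_0p=\pm p$. But $c_1c_0$ is $\gamma_1\gamma_0k$ or $k^{-1}\gamma_1\gamma_0$, so this contradicts $q\notin\pm\Gamma p$.

It follows that each point is fixed by $w(\theta)$ for only finitely many $\theta$. In particular, $w(\theta)\neq1$ outside a finite set of angles. At each remaining angle, $w(\theta)$ has exactly two fixed points. These points sweep out a semialgebraic set of dimension at most one, which contains only finitely many points of $A$. Hence $w(\theta)$ fixes a point of $A$ for only finitely many $\theta$.

There are fewer than $\cc$ words. We may therefore choose $\theta$ so that no word $w$ as above fixes a point of $A$ or sends $z$ into $\pm A$. No such word is then the identity, so the group generated is the free product $\Gamma*\Z$. It is torsion-free, and hence admissible.
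\end{proof}

\begin{proof}[Proof of Theorem \ref{WildThm}]
List the points of $A$ and the closed sets of positive area in a sequence of length $\cc$. Starting with the trivial group, we build an increasing chain of admissible groups of cardinality less than $\cc$, taking unions at limit stages.

Suppose that the current item is a point $q\in A$. If $q\in\pm\Gamma p$, we do nothing. Otherwise admissibility shows that Proposition \ref{ExtendProp} applies to $q$, and we adjoin a rotation taking $p$ to $q$.

Suppose that the current item is a closed set of positive area. Fewer than $\cc$ points lie in $\pm\Gamma p$, in $\pm\Gamma z$, or on the axis of a non-trivial element of $\Gamma$. We apply Proposition \ref{ExtendProp} to any other point of the set.

Let $\Gamma$ now be the union of the chain, and put $H=\pm\Gamma\subset O(3)$ and $X=Hp$. Then $X$ contains $A$ and meets every closed set of positive area. Since $\Gamma$ is admissible, $z\notin X$.

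It remains to show that $X$ is path-connected. Let $P$ be the path component of $p$ in $X$, and let $H_P$ be the subgroup of $H$ preserving $P$. Any $h\in H$ with $hp\in P$ lies in $H_P$, so $H_Pp\supset A$. A closed subgroup of $O(3)$ either contains $SO(3)$ or has orbits that are finite unions of circles and points. No orbit of the second kind contains $A$, so the closure of $H_P$ contains $SO(3)$.

Given $h\in H$, consider the rotations $r$ for which $rA$ and $hA$ cross transversally at interior points. They form a non-empty open set, so one of them lies in $H_P$. Thus the arc $hA\subset X$ meets $P$, and so $hp\in P$. Therefore $P=X$.
\end{proof}

\section{The Reduction to Lie Groups}\label{LieSec}

By Theorem \ref{WildThm}, a design on the closure of $E(X)$ need not consist of points of $E(X)$. We show here that one can nevertheless return to $X$ at a modest cost.

\begin{defn}
A design problem is \emph{stable at size $N$} if $0$ is an interior point of $\{E(p_1)+\cdots+E(p_N):p_i\in X\}\subset V^*$.
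\end{defn}

For smooth functions on a manifold, this holds whenever the design equations have a surjective differential at some design of size $N$.

Let $(X,\mu,W)$ be path-connected and homogeneous. Write $Y=E(X)$, and let $\Gamma\subset O(V^*)$ be the image of the symmetry group. Its closure $\overline\Gamma$ is a compact Lie group acting transitively on the connected set $\overline Y$. Hence the identity component $G$ of $\overline\Gamma$ is also transitive on $\overline Y$. Since $G$ is open in $\overline\Gamma$, the subgroup $\Gamma\cap G$ is dense in $G$.

The image of $\mu$ is the $G$-invariant probability measure on $\overline Y$. With this measure and the linear functions, $\overline Y$ is a design problem with the same space $V$. We call it the \emph{completion} of $X$.

\begin{thm}\label{LieThm}
Let $(X,\mu,W)$ be a path-connected homogeneous design problem. Suppose that its completion has a design of size $N_1\geq M$ and is stable at size $N_2$. Then $X$ has a design of size $N_1+N_2$.
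\end{thm}

We need a known fact about sums of paths. It holds for arbitrary continua \cite{BJJ}, and we include the short proof for paths.

\begin{lem}\label{SumLem}
Let $\beta_1,\ldots,\beta_M:[0,1]\to\R^M$ be continuous, and suppose that the vectors $u_i=\beta_i(1)-\beta_i(0)$ are linearly independent. Then $S=\{\sum_i\beta_i(t_i):t\in[0,1]^M\}$ has non-empty interior.
\end{lem}
\begin{proof}
Extend $\beta_i$ continuously to $\R$ by $\beta_i(t+1)=\beta_i(t)+u_i$. The map $t\mapsto\sum_i\beta_i(t_i)$ differs by a bounded amount from the linear isomorphism $t\mapsto\sum_it_iu_i$. It is therefore onto, by Brouwer's fixed point theorem. So countably many translates of the compact set $S$ cover $\R^M$, and Baire's Theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LieThm}]
Let $z_1,\ldots,z_{N_1}\in\overline Y$ have sum zero. Choose $\epsilon>0$ so that every vector of norm less than $\epsilon$ is a sum of $N_2$ points of $\overline Y$. Put $\delta=\epsilon/(3N_1)$.

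No non-zero function in $V$ is constant, so differences of points of $Y$ span $V^*$. Any path in $Y$ can be cut into pieces of diameter less than $\delta$. Hence there are paths $\alpha_1,\ldots,\alpha_M$ in $Y$, each of diameter less than $\delta$, for which the vectors $u_i=\alpha_i(1)-\alpha_i(0)$ form a basis.

The function $\det(g_1u_1,\ldots,g_Mu_M)$ is real analytic on the connected manifold $G^M$ and is non-zero at the identity. It is therefore non-zero on a dense open set. As $G$ is transitive on $\overline Y$ and $\Gamma\cap G$ is dense in $G$, we can choose $g_i\in\Gamma\cap G$ so that this determinant is non-zero and $|g_i\alpha_i(0)-z_i|<\delta$ for all $i\leq M$. The paths $g_i\alpha_i$ lie in $Y$. For $M<i\leq N_1$, choose $y_i\in Y$ within $\delta$ of $z_i$.

By Lemma \ref{SumLem}, the set of sums
$$\sum_{i\leq M}g_i\alpha_i(t_i)+\sum_{i>M}y_i$$
contains a non-empty open set $U$. Every point of $U$ has norm at most $2\delta N_1<\epsilon$. Sums of $N_2$ points of $Y$ are dense in the ball of radius $\epsilon$, so one of them lies in $-U$. This gives $N_1+N_2$ points of $Y$ with sum zero.
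\end{proof}

\begin{cor}
Suppose that there is a constant $C$ such that every group design problem on a compact connected Lie group is stable at some size at most $CM$. Then every path-connected homogeneous design problem has a design of size at most $(2C+1)M$.
\end{cor}
\begin{proof}
Pulling the completion back to $G$ changes neither $M$ nor the image of $E$. So the completion is stable at some size $N_2\leq CM$. Repeating a design of size $N_2$ gives one of size $N_1$ with $M\leq N_1<M+N_2$. Now apply Theorem \ref{LieThm}.
\end{proof}

\subsection{Questions}

Besides Kane's conjecture, three questions are left open here. For general connected groups, the worst-case size lies between $2^{M/2}$ and $2^{2^M-1}$ when $M$ is even, and we do not know whether it is singly or doubly exponential. We also do not know whether every connected homogeneous design problem has a design, since Lemma \ref{RankLem} needs the group itself to be connected. Finally, we do not know whether stability can be dropped from Theorem \ref{LieThm} at the cost of a constant factor.

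\end{document}
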